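\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}

\newcommand{\floor}[1]{\lfloor{#1}\rfloor}
\newcommand{\ceil}[1]{\lceil{#1}\rceil}
\newcommand{\Oh}{\mathcal{O}}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\pw}{pw}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\begin{document}

\title{\bf Tight Pathwidth Bounds for Highly Connected Graphs\\ without Disjoint Long Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Marshall and Wood [\emph{J.\ Graph Theory}, 2015] proved that a $(k+1)$-connected graph with no $k$ disjoint cycles of length at least $t$ has pathwidth $\Oh(t^3+tk^2)$. Later results lower this to $\Oh(t^2+kt+k\log k)$. We prove the bound $\Oh(kt)$, which has the optimal order of magnitude for all $k$ and $t$. More precisely, the pathwidth is at most $(k+o(k))t$ for even $t$ and at most $(k+o(k))(t+1)$ for odd $t$, uniformly in $t$, while the complete graph $K_{kt-1}$ has pathwidth $kt-2$. We also show that the term $k\log k$ disappears from the Erd\H{o}s--P\'osa theorem for long cycles in graphs of minimum degree at least $k$.
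\end{abstract}

\section{Introduction}

Marshall and Wood~\cite{MW} proved that $(k+1)$-connected graphs with no $k$ disjoint cycles of length at least $t$ have pathwidth $\Oh(t^3+tk^2)$, and that no bound holds for $k$-connected graphs. They noted that a theorem of Fiorini and Herinckx~\cite{FH} improves their bound to $\Oh(t^3+tk\log k)$. Their proof deletes a small set meeting all cycles of length at least $t$, supplied by Birmel\'e, Bondy and Reed~\cite{BBR}, and then studies the blocks that remain. Both ingredients have since been made optimal. Mousset, Noever, \v{S}kori\'c and Weissenberger~\cite{MNSW} found such a set of size $\Oh(kt+k\log k)$, and Bria\'nski, Joret, Majewski, Micek, Seweryn and Sharma~\cite{BJMMSS} showed that the treedepth of a 2-connected graph is at most its circumference. Inserting these results into the proof in~\cite{MW} gives pathwidth $\Oh(t^2+kt+k\log k)$, which is the best previous bound that we know of.

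We remove both $t^2$ and $k\log k$ from this bound. The second term is removed by the following result, which needs only a degree condition.

\begin{theorem}
\label{thm:hit}
If a graph has minimum degree at least $k$ and has no $k$ disjoint cycles of length at least $t$, then some set of $\Oh(kt)$ vertices meets all its cycles of length at least $t$.
\end{theorem}

Minimum degree $\floor{k/2}$ would not suffice. There are graphs of treewidth $\Omega(k\log k)$ with no $\ceil{k/2}$ disjoint cycles (see~\cite{MNSW}), and adding $\floor{k/2}$ dominant vertices to one of them does not create $k$ disjoint cycles.

Our main result gives the order of magnitude of the pathwidth, together with a leading constant.

\begin{theorem}
\label{thm:main}
There is an absolute constant $\delta>0$ such that, for all $k\geq1$ and $t\geq3$, every $(k+1)$-connected graph $G$ with no $k$ disjoint cycles of length at least $t$ satisfies
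$$\pw(G)\leq 2\ceil{\tfrac t2}\bigl(k+\Oh(k^{1-\delta})\bigr).$$
In particular, $\pw(G)\in\Oh(kt)$.
\end{theorem}

To see that this is tight, consider $K_{kt-1}$. It has no $k$ disjoint cycles of length at least $t$, it is $(k+1)$-connected unless $(k,t)=(1,3)$, and its pathwidth is $kt-2$. So the maximum pathwidth is $\Theta(kt)$ throughout. It is $(1+o(1))kt$ as $k\to\infty$, provided that $t$ is even or also tends to infinity, however slowly or quickly. The proof gives $\delta=1/20000$, a value that we have not tried to optimise.

Leading constants have been studied for treewidth, without a connectivity assumption. Gollin, Hendrey, Oum and Reed~\cite{GHOR} proved the bound $\frac32kt+\Oh(k^2\log k)$. They also allow cycles of different lengths, as do Joret and Micek~\cite{JM}. For $k=2$ and large $t$, Lo and Ma~\cite{LM} recently showed that $t$ vertices meet all cycles of length at least $t$, which gives treewidth at most $2t-2$.

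Theorem~\ref{thm:hit} is proved in Section~\ref{sec:hit} and Theorem~\ref{thm:main} in Section~\ref{sec:main}. Section~\ref{sec:exact} describes what remains open.

\section{Definitions}

Graphs are finite and simple, logarithms are binary, and constants implicit in $\Oh(\cdot)$ are absolute. Given $t\geq 3$, a cycle is \emph{long} if its length is at least $t$. A \emph{hitting set} is a set of vertices meeting every long cycle. If a graph has no $k$ disjoint long cycles, then neither does any of its minors.

We write $\tw$, $\pw$ and $\td$ for treewidth, pathwidth and treedepth, defined as in~\cite{MW}. Recall that $\pw(G)\leq\td(G)-1$, that deleting a vertex lowers each parameter by at most one, and that each parameter is the maximum of its values on the components.

A \emph{separation} of $G$ is a pair $(A,B)$ with $A\cup B=V(G)$ and no edge between $A\setminus B$ and $B\setminus A$. Its \emph{order} is $|A\cap B|$. A \emph{model} of a graph $T$ consists of disjoint connected \emph{branch sets}, one for each vertex of $T$, with an edge between the branch sets of any two adjacent vertices. It is \emph{rooted} at $S$ if every branch set contains exactly one vertex of $S$.

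We use the following known results.

\begin{theorem}[Mousset et al.~\cite{MNSW}]
\label{thm:EP}
There is a constant $c$ such that, for all $k\geq2$ and $t\geq3$, every graph with no $k$ disjoint long cycles has a hitting set of size at most $ck(t+\log k)$.
\end{theorem}

\begin{theorem}[Bria\'nski et al.~\cite{BJMMSS}]
\label{thm:td}
Every edge of a 2-connected graph $G$ lies in a cycle of length at least $\td(G)$.
\end{theorem}

Thus, if $F$ has no long cycle, then each block of $F$ has treedepth at most $t-1$. In particular $\tw(F)\leq t-2$, as first shown by Birmel\'e~\cite{Bir}.

\begin{theorem}[Bondy and Simonovits~\cite{BS}]
\label{thm:BS}
For even $t\geq4$, an $n$-vertex graph with no cycle of length exactly $t$ has at most $50\,t\,n^{1+2/t}\leq 50\,t\,n^{3/2}$ edges.
\end{theorem}

\section{Proof of Theorem~\ref{thm:hit}}
\label{sec:hit}

The idea is to take as many disjoint cycles of length exactly $t$ as possible. If there are clearly fewer than $k$, then the degree condition lets us break up a few of them and build a larger number from the pieces. The first lemma does the counting for this exchange.

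\begin{lemma}
\label{lem:pairs}
Let $A,A',B,B'$ be sets, each with at least $n$ elements. Then there are at least $n-3$ pairwise disjoint sets, each of the form $\{y\}$ with $y\in A\cap B$, or of the form $\{y,y'\}$ with $y\neq y'$ and $(y,y')\in(A\times A')\cup(B\times B')$.
\end{lemma}

\begin{proof}
We may assume that $n>3$. If $y\in A\cap B$, then take $\{y\}$, delete $y$ from all four sets, and apply induction. So assume that $A\cap B=\emptyset$ and that each set has exactly $n$ elements. Let $S:=A'\cap B'$ and $r:=n-|S|$. Outside $S$, each of the four sets has at least $r$ elements and consists of three cells of the Venn diagram. Colour every such cell red and blue as evenly as possible. Each set then has at least $m:=\max\{0,\ceil{\frac{r-3}2}\}$ elements of each colour. Pair $m$ red elements of $A$ with blue elements of $A'$, and $m$ red elements of $B$ with blue elements of $B'$. These pairs are disjoint and use at most $2r$ elements. At least $2n-2r-|S|=|S|$ elements of $(A\cup B)\setminus S$ remain, and we pair $|S|$ of them with the elements of $S$. This gives $2m+|S|\geq n-3$ pairs.
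\end{proof}

\begin{lemma}
\label{lem:small}
Let $k$ be sufficiently large, and let $t$ be even with $4\leq t\leq k^{1/200}$. If $G$ has minimum degree at least $k$ and has no $k$ disjoint long cycles, then $G$ has a hitting set of size at most $kt+k^{0.95}$.
\end{lemma}

\begin{proof}
Let $\theta:=\ceil{k^{0.1}}$ and $D:=k^{0.94}$. A \emph{strand} is a path on $t-1$ vertices. Take a minimum hitting set. If fewer than $2kt$ disjoint strands can be found outside it, then add to it the vertices of a maximal family of such strands. By Theorem~\ref{thm:EP}, we obtain a hitting set $X$ with $|X|\leq k^{1.02}$ such that $F:=G-X$ satisfies one of the following:
\begin{center}
(a) $F$ has $2kt$ disjoint strands;\qquad (b) $F$ has no strand.
\end{center}
Since $\tw(F)\leq t-2$, every $n$-vertex minor of $F$ has at most $tn$ edges, and we can order $V(F)$ so that each vertex has fewer than $t$ later neighbours.

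The \emph{children} of a vertex of $F$ are its earlier neighbours in $F$. In case (a), vertices of $X$ have no children. In case (b), consider the vertices $v\in X$ in turn. If $v$ has at least $2\theta^2$ neighbours in $F$ that are not yet children of a vertex of $X$, then make $2\theta^2$ of them the children of $v$. Otherwise $v$ has no children. Let $W$ consist of $X$ and all children of vertices of $X$, so $|W|\leq3k^{1.22}$.

For $v\in V(G)$, recursively define $M(v)$ to be the set of all $y\in X$ such that $y$ is adjacent to $v$, or $y\in M(u)$ for at least $\theta$ children $u$ of $v$. The sum of $|M(u)|$ over any $\theta^2$ children of $v$ is at most $\theta^2|M(v)|+\theta|X|$. Hence
\begin{equation}
\label{eq:children}
\text{fewer than $\theta^2$ children $u$ of $v$ satisfy }|M(u)|>|M(v)|+k^{0.92}.
\end{equation}
Obtain $G^*$ from $G$ by joining each vertex $v$ to all of $M(v)\setminus\{v\}$. A new edge $vy$ with $y\in M(v)$ is \emph{virtual}, and $v$ is its \emph{tail}. If both ends qualify as the tail, choose one.

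We need to control how far a family $\mathcal P$ of disjoint paths in $F$ can obstruct virtual edges. One-vertex paths are allowed, and are called \emph{trivial}. Starting with the vertices of these paths, repeatedly add any vertex of $F$ that has at least $\theta$ children in the current set. The final set $Q$ is the \emph{closure} of $\mathcal P$. A vertex of $G$ is \emph{blocked} if it has at least $\theta$ children in $Q$. Thus every added vertex is blocked, and no vertex of $F-Q$ is blocked.

\medskip\noindent\textbf{Claim 1.} \emph{If $|\mathcal P|\leq n:=2k^{1.02}$, then at most $D$ blocked vertices lie outside the non-trivial paths of $\mathcal P$.}

\smallskip
Since $F$ has no long cycle, a vertex of $F$ has fewer than $t$ neighbours on any path in $F$ that avoids it. Contract each path of $\mathcal P$ in $F[Q]$ to a vertex. If $a$ vertices were added in forming $Q$, then this minor has at least $a\theta/t$ and at most $t(n+a)$ edges. As $\theta\geq2t^2$, we get $a\leq n$, so there are at most $2tn$ edges. A blocked vertex of $F$ outside the non-trivial paths has degree at least $\theta/t$ in the minor. So there are at most $4t^2n/\theta$ such vertices. Vertices of $X$ can be blocked only in case (b), and then $|Q|\leq2tn$. Their sets of children are disjoint, so at most $2tn/\theta$ of them are blocked. The total is at most $6t^2n/\theta\leq12k^{0.93}\leq D$, which proves the claim.

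\medskip
Let $\mathcal C$ be a family of $j$ disjoint cycles of length exactly $t$ in $G^*$, with $j$ as large as possible subject to $j\leq k$. Let $Y$ be the set of their vertices, so $|Y|\leq kt$.

\medskip
First suppose that $j\geq k-3D$. Let $\mathcal D$ be a maximum family of disjoint long cycles in $G-Y$. A \emph{realisation} of a virtual edge is a path in $G$ with the same ends, whose interior lies in $F-Y$ and avoids the cycles of $\mathcal D$. Choose realisations with disjoint interiors for as many virtual edges of $\mathcal C$ as possible. Let $\mathcal P$ consist of these interiors, the vertices of $Y\setminus X$ as trivial paths, and the components of $C-X$ for $C\in\mathcal D$. Every cycle of $\mathcal D$ meets $X$, so $\mathcal P$ is a family of at most $2kt+|X|$ disjoint paths. Let $Q$ be its closure.

Consider a virtual edge $vy$ of $\mathcal C$ whose tail $v$ is not blocked. Then $v$ has a child $u\notin Q$ with $y\in M(u)$. Since $u$ is not blocked, either $u$ is adjacent to $y$ in $G$, or $u$ has a child with the same two properties. This process ends, and it gives a realisation of $vy$ whose interior avoids $Q$. By our choice, $vy$ therefore already has a realisation. By Claim~1, at least $j-D$ cycles of $\mathcal C$ have all their virtual edges realised. They give disjoint long cycles in $G$ that avoid $\mathcal D$. Hence $|\mathcal D|<k-j+D\leq4D$. By Theorem~\ref{thm:EP}, $G-Y$ has a hitting set of size $\Oh(D(t+\log k))$, which is at most $k^{0.95}$. Adding $Y$ finishes this case.

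\medskip
Now suppose that $j<k-3D$. Then $G^*-Y$ has no cycle of length $t$. Let $E$ be the set of vertices of $G^*-Y$ with at least $D$ neighbours in $W\setminus Y$. We have $|E|<k^{0.9}$. Otherwise $W\setminus Y$ and $\ceil{k^{0.9}}$ vertices of $E$ would span at least $k^{1.84}/2$ edges, whereas Theorem~\ref{thm:BS} allows only $\Oh(k^{1.835})$. Call a vertex outside $Y$ \emph{rich} if in $G^*$ it has at least $k-2D$ neighbours in $Y$. Thus
\begin{equation}
\label{eq:rich}
\text{a vertex outside $Y\cup E$ with at least $k-D$ $G^*$-neighbours in $W$ is rich.}
\end{equation}
A strand of $G-Y$ is \emph{rich} if all its vertices are rich.

\medskip\noindent\textbf{Claim 2.} \emph{Every family of disjoint rich strands has fewer than $k^{0.9}$ members.}

\smallskip
Suppose that some family is larger, and consider only its strands. A \emph{link} is a set of one or two vertices of $Y$. A strand \emph{supports} $\{y\}$ if both its ends are adjacent to $y$ in $G^*$. It \emph{supports} a two-element link $\{y,y'\}$ if it has a subpath on $\frac t2-1$ vertices whose first and last vertices are adjacent in $G^*$ to $y$ and $y'$ respectively. A link together with two strands supporting it contains a cycle of length exactly $t$ in $G^*$.

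Form $\mathcal I\subseteq\mathcal C$ by choosing each cycle independently with probability $p:=k^{-0.8}$, and let $Y'$ be the set of vertices of the chosen cycles. If $A$ is the $G^*$-neighbourhood in $Y$ of a rich vertex, then
$$|A\cap Y'|-|\mathcal I|=\sum_{C\in\mathcal I}\bigl(|A\cap V(C)|-1\bigr)$$
has mean $p(|A|-j)\geq pD=k^{0.14}$ and variance at most $pkt^2$. By Chebyshev's inequality, it is less than $4$ with probability at most $4kt^2/(pD^2)\leq4k^{-0.07}$. Call a strand $v_1\dots v_{t-1}$ \emph{useful} if each of $v_1$, $v_{t/2-1}$, $v_{t-1}$, $v_{t/2+1}$ has at least $|\mathcal I|+4$ $G^*$-neighbours in $Y'$. By Markov's inequality, we can fix $\mathcal I$ so that $|\mathcal I|\leq2k^{0.2}$ and at least half of the strands are useful. Lemma~\ref{lem:pairs}, applied to these four neighbourhoods in the order listed, shows that a useful strand supports $|\mathcal I|+1$ disjoint links in $Y'$.

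A link in $Y'$ is \emph{rare} if fewer than $2|\mathcal I|+2$ strands support it. At most $|Y'|^2(2|\mathcal I|+2)\in\Oh(k^{0.61})$ strands support a rare link, so some useful strand supports none. We obtain $|\mathcal I|+1$ disjoint links in $Y'$ that are not rare, and can assign to each of them two supporting strands of its own. This gives $|\mathcal I|+1$ disjoint cycles of length $t$ in $G^*$ that avoid $Y\setminus Y'$. Exchanging $\mathcal I$ for them contradicts the choice of $\mathcal C$, and proves the claim.

\medskip
Let $U$ be the vertex set of a maximal family of disjoint rich strands. Take the vertices of $(Y\cup E\cup U)\setminus X$ as trivial paths, let $Q$ be their closure, and let $Z$ consist of $Y\cup E\cup U$ and the blocked vertices. Then $Z\cap V(F)=Q$, and $|Z|\leq kt+2D$ by Claims~1 and~2. No rich strand avoids $Z$.

We show that a vertex $v\notin Z$ is rich if it lies in $F$ or has children. Put $u_0:=v$. While $u_i$ has at least $2\theta^2$ children, choose a child $u_{i+1}\notin Z$ with $|M(u_{i+1})|\leq|M(u_i)|+k^{0.92}$. This is possible by~\eqref{eq:children}, since $u_i$ is not blocked. We get a path $u_0\dots u_m$ in $G-Z$, where $u_m$ lies in $F$ and has fewer than $2\theta^2$ children. The degree condition gives $|M(u_m)|\geq k-t-2\theta^2$. So, whenever $m-i\leq t-2$,
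$$|M(u_i)|\geq k-t-2\theta^2-tk^{0.92}\geq k-D+1,$$
and $u_i$ is rich by~\eqref{eq:rich}. Since no rich strand avoids $Z$, we have $m<t-2$. Thus $v$ is rich.

It follows that $F-Z$ has no strand. As $|Z|<2kt$, we are in case (b). Then a vertex of $X\setminus Z$ without children has fewer than $2\theta^2$ neighbours in $G$ outside $W$, so it too is rich by~\eqref{eq:rich}. Hence $G-Z$ has no strand at all, and $Z$ is the required hitting set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hit}]
If $k$ is bounded or $t+1>k^{1/200}$, then $\log k\in\Oh(t)$ and Theorem~\ref{thm:EP} applies. Otherwise, if $t$ is even, use Lemma~\ref{lem:small}. If $t$ is odd, use it with $t+1$, and add the vertices of a maximal family of disjoint cycles of length exactly $t$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:main}

We begin with the graph left after deleting a hitting set. As in~\cite{MW}, too much branching among its blocks produces $k$ long cycles, each through one deleted vertex. The saving comes from measuring the pendant parts by their treedepth, so that together they cost only $\Oh(t)$.

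\begin{lemma}
\label{lem:rest}
Let $k\geq2$, let $G$ be a $(k+1)$-connected graph with no $k$ disjoint long cycles, and let $X$ be a minimum hitting set. Then $\pw(G-X)\in\Oh(t\log k)$.
\end{lemma}

\begin{proof}
Let $F:=G-X$ and $h:=|X|$. If $h<k$, then $F$ is 2-connected and Theorem~\ref{thm:td} applies. So assume that $h\geq k$.

Choose a root in each component of $F$. Each other vertex $v$ lies in exactly one block whose vertex nearest the root is not $v$. Call that vertex the \emph{parent} of $v$. This defines a rooted forest on $V(F)$. Let $F_v$ be the subgraph of $F$ induced by $v$ and its descendants. It is connected, and only its vertex $v$ can have neighbours in the rest of $F$. Say $v$ is \emph{deep} if $\td(F_v-v)\geq t$. The parent of a deep vertex is deep. An \emph{antichain} is a set of deep vertices, none a descendant of another. For $H\subseteq F$, let $a(H)$ be the maximum size of an antichain in $H$.

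Let $H$ and $H'$ be disjoint connected subgraphs of $F$. If $v\in V(H)$ and $F_v$ meets $H'$, then $H'\subseteq F_v$. Therefore
\begin{equation}
\label{eq:anti}
\text{an antichain in $H$ has at most one vertex $v$ such that $F_v$ meets $H'$.}
\end{equation}

\noindent\textbf{Claim 1.} \emph{There are no disjoint connected subgraphs $H_1,\dots,H_k$ of $F$ with $a(H_i)\geq h+k$ for all $i$.}

\smallskip
Suppose there are. By~\eqref{eq:anti}, each $H_i$ has an antichain $A_i$ of $h+1$ vertices $v$ such that $F_v$ meets no other $H_j$. The graphs $F_v$ with $v\in A_1\cup\dots\cup A_k$ are then pairwise disjoint. For $i=1,\dots,k$ in turn, we find a long cycle in $H_i\cup\bigcup_{v\in A_i}F_v$ together with one new vertex of $X$.

Let $Q$ be the set of vertices of $X$ used so far. Then $G-Q$ is 2-connected and $X\setminus Q\neq\emptyset$. For $v\in A_i$, add to $F_v$ a new vertex $z$, adjacent to $v$ and to every vertex that has a neighbour in $X\setminus Q$. The result is 2-connected, since for each $w\in V(F_v)$, every component of $F_v-w$ contains $v$ or has a neighbour in $X\setminus Q$. By Theorem~\ref{thm:td}, the edge $vz$ lies in a long cycle. So $F_v$ has a path on at least $t-1$ vertices from $v$ to a neighbour of some $x_v\in X\setminus Q$. Two vertices $v,v'\in A_i$ satisfy $x_v=x_{v'}$. Their paths, the vertex $x_v$, and a $vv'$-path in $H_i$ form the required cycle. These $k$ cycles are disjoint, which is a contradiction.

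\medskip\noindent\textbf{Claim 2.} \emph{Every connected subgraph $H$ of $F$ satisfies $\pw(H)\leq2a(H)+2t$.}

\smallskip
Call a vertex of $H$ \emph{top} if it has no parent in $H$. Since $H$ is connected, either the only top vertex is a root, or all top vertices have the same parent $p$. In the second case they lie in the graphs $B-p$, for blocks $B$ containing $p$, and these graphs are disjoint and non-adjacent. So the top vertices induce a graph of treedepth at most $t-1$. Deleting them leaves subgraphs of the graphs $F_v-v$ with $v$ top. Hence $\td(H)\leq2t-2$ if $H$ has no deep vertex.

Otherwise the deep vertices of $H$, together with $p$ if it exists, form a rooted tree with at most $a(H)$ leaves. Let $Z$ be the set of vertices with a sibling in this tree, so $|Z|\leq2a(H)$. In a component $H'$ of $H-Z$, no two deep vertices are siblings. So its deep vertices, if any, can be listed as $v_1,\dots,v_r$ with $v_i$ the parent of $v_{i+1}$. Only consecutive $v_i$ can be adjacent. Each component of $H'-\{v_1,\dots,v_r\}$ has treedepth at most $2t-2$, and its neighbours in $H'$ are one $v_i$ or two consecutive ones. Concatenating path decompositions of these components in order, with the relevant $v_i$ added to the bags, gives $\pw(H')<2t$. The claim follows.

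\medskip
Since $\tw(F)\leq t-2$, the Helly property of subtrees shows that any pairwise intersecting family of connected subgraphs of $F$ is met by a set of fewer than $t$ vertices. We delete such sets in rounds, one from each current component $H$ in each round. Each round lowers the pathwidth by less than $t$.

Let $n(H)$ be the maximum number of disjoint connected subgraphs $H'$ of $H$ with $a(H')\geq h+k$. Initially $n(H)<k$ by Claim~1. The connected subgraphs $H'\subseteq H$ with $n(H')>n(H)/2$ pairwise intersect. So after $\Oh(\log k)$ rounds, every component has $n(H)=0$, that is, $a(H)<h+k$. By~\eqref{eq:anti}, the connected subgraphs $H'\subseteq H$ with $a(H')>a(H)/2+1$ also pairwise intersect. So after $i$ further rounds, every component has $a(H)\leq2^{-i}(h+k)+2$. By Theorem~\ref{thm:EP}, this is at most $t+2$ for some $i\in\Oh(\log k)$. Claim~2 completes the proof.
\end{proof}

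Theorem~\ref{thm:hit} and Lemma~\ref{lem:rest} already give pathwidth $\Oh(kt)$, and Lemma~\ref{lem:small} gives the leading constant when $t$ is small. For large $t$, we find a path on about $kt$ vertices and close its pieces into cycles by short connections.

The path comes from the next lemma. Its proof is Diestel's proof~\cite{Die} of the excluded forest theorem of Bienstock, Robertson, Seymour and Thomas~\cite{BRST}, in the form used by Hodor, La, Micek and Rambaud~\cite{HLMR}. We allow $s$ spare places in the bags in order to obtain~(ii).

\begin{lemma}
\label{lem:tree}
Let $T$ be a tree on $m$ vertices, let $s\geq1$, and let $\pw(G)\geq m+s$. Then $G$ has a separation $(A,B)$ of order $m$ such that, with $S:=A\cap B$:
\begin{itemize}
\item[(i)] $G[A]$ has a model of $T$ rooted at $S$;
\item[(ii)] if $Z\subseteq B$, and $K$ is a union of components of $G[B]-Z$ with $|Z\setminus S|+\pw(K)<s$, then $|V(K)\cap S|\leq|Z\setminus S|$.
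\end{itemize}
\end{lemma}

\begin{proof}
A separation $(A,B)$ is \emph{good} if $G[A]$ has a path decomposition with bags of size at most $m+s$ whose last bag contains $A\cap B$. In this case $A\neq V(G)$. Say $(A',B')$ \emph{extends} $(A,B)$ if $A\subseteq A'$, $B'\subseteq B$ and $|A'\cap B'|\leq|A\cap B|$. A good separation is \emph{maximal} if no other good separation extends it.

Build $T$ one vertex at a time through subtrees $T_1,\dots,T_m$, and let $T_0$ be empty. For each $i$ we find a maximal good separation $(A,B)$ of order $i$ with a model of $T_i$ in $G[A]$ rooted at $S=A\cap B$. For $i=0$, take a maximal good extension of $(\emptyset,V(G))$.

Suppose that we have $(A,B)$ for some $i<m$. Every vertex of $S$ has a neighbour in $B\setminus A$, since otherwise it could be removed from $B$. So we can choose $v\in B\setminus A$ such that the new branch set $\{v\}$ gives a model of $T_{i+1}$. The separation $(A\cup\{v\},B)$ is good. Let $(A',B')$ be a maximal good extension of it, and let $S':=A'\cap B'$. If $G[A'\cap B]$ has $i+1$ disjoint paths from $S\cup\{v\}$ to $S'$, then adding them to the branch sets completes the step.

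Otherwise, by Menger's theorem, $G[A'\cap B]$ has a set $N$ of at most $i$ vertices separating $S\cup\{v\}$ from $S'$, and $|N|$ disjoint paths between these two sets. Let $P$ consist of $A$, $N$, and the components of $G[A'\cap B]-N$ that meet $S\cup\{v\}$. Then $(P,(V(G)\setminus P)\cup N)$ is a separation extending $(A,B)$, and $v\in P\setminus A$. The final parts of the paths, from $N$ to $S'$, meet $P$ only in $N$. Contracting them turns the path decomposition of $G[A']$ into one that covers $G[P]$ and has $N$ in its last bag. So this separation is good, contradicting the maximality of $(A,B)$.

The case $i=m$ gives~(i). If $Z$ and $K$ violate~(ii), then $(A\cup Z\cup V(K),B\setminus V(K))$ extends $(A,B)$ and has smaller order. It is good, because we can append an optimal path decomposition of $K$ with $S\cup Z$ added to every bag. This again contradicts maximality.
\end{proof}

The next lemma will force the connections to be short. An \emph{ear} of a path $R$ is a non-trivial path that meets $R$ exactly in its two ends, which are called its \emph{feet}.

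\begin{lemma}
\label{lem:ears}
Let $k,d\geq2$, and let $R_1,R_2$ be disjoint paths in a graph with no $k$ disjoint long cycles. Suppose that $R_2$ has $e$ disjoint ears avoiding $R_1$. Suppose that each ear has a \emph{centre}, a vertex at distance at least $t/d$ along the ear from both feet, and that there is a matching from the centres into $R_1$. Then $e\in\Oh(d^5k\log k)$.
\end{lemma}

\begin{proof}
We may assume that $e\geq8d^4$. Partition $R_2$ into $N\leq e/(4d^4)$ subpaths, called \emph{sections}, each with at most $16d^4$ feet. A \emph{route} is a path that consists of $d$ whole ears joined by subpaths of $R_2$ and meets at most $d+1$ sections. We claim that some route avoids any given set of at most $e/(32d^4)$ sections.

At least $e/2\geq2d^4N$ ears have no foot in the given sections. View them as the edges of a multigraph on the sections, with loops allowed. If every multiplicity is less than $d^3$, then the underlying simple graph has at least $(2d-1)N$ edges. It then has a path of length $d$, which gives a route.

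Otherwise $d^3$ ears join the same two sections, or have all their feet in the same section. Consider the intervals of $R_2$ between their feet. Either $d$ of these intervals are pairwise disjoint, or $d^2$ of them have a common edge. In the first case there is only one section, and we traverse these $d$ ears from left to right. In the second case all left feet precede all right feet. By the Erd\H{o}s--Szekeres theorem, there are $d$ of these ears whose right feet are in monotone order when the ears are sorted by their left feet. Traverse them in alternate directions, moving along $R_2$ between consecutive right feet and consecutive left feet in turn. This proves the claim.

Choosing greedily, we obtain $p\geq e/(32d^4(d+1))$ disjoint routes. Shorten each one to run between the centres of its first and last ears, and attach both ends to $R_1$ by the matching. These paths have length at least $2(d-1)t/d\geq t$. With $R_1$ they form a graph of maximum degree at most 3 in which every cycle is long, and whose cycle space has dimension $p$. Deleting a vertex lowers this dimension by at most 2. So Theorem~\ref{thm:EP}, applied with $3$ in place of $t$, gives $p\leq2ck(3+\log k)$.
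\end{proof}

\begin{lemma}
\label{lem:large}
Let $k$ be sufficiently large, let $t\geq k^{1/200}$ be even, and let $r:=\floor{k^{1/20000}}$. If $G$ is $(k+1)$-connected and has no $k$ disjoint long cycles, then $\pw(G)\leq kt+\Oh(kt/r)$.
\end{lemma}

\begin{proof}
Note that $t\geq r^{100}$. Let $g:=\ceil{\log(kt)}$, so $g\in\Oh(\log t)$, and define
$$\sigma:=2k+\Bigl\lceil\frac kr\Bigr\rceil,\qquad
s:=\Bigl\lceil\frac{kt}r\Bigr\rceil,\qquad
b:=\Bigl\lfloor\frac t{r^5}\Bigr\rfloor,\qquad
a:=\Bigl\lfloor\frac{kt}{r^{13}}\Bigr\rfloor,\qquad
\ell:=\Bigl\lfloor\frac t{r^{14}g}\Bigr\rfloor.$$
Let $R$ be a path made of $\sigma$ consecutive \emph{segments}, each with $\frac t2+2b$ vertices. The first $b$ vertices and the last $b$ vertices of a segment form its two \emph{ports}. Obtain a tree $T$ by joining each vertex of each port to the centre of its own \emph{star} with $8r^4$ leaves. Then $T$ has $m=kt+\Oh(kt/r)$ vertices, and its number $L$ of leaves is $\Oh(kt/r)$.

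Suppose that $\pw(G)\geq m+s$, and take $(A,B)$ and $S$ from Lemma~\ref{lem:tree}. Identify each vertex of $T$ with the vertex of $S$ in its branch set. Then $H:=G[B]\cup T$ is a minor of $G$, so $H$ has no $k$ disjoint long cycles. We shall contradict this. Let $J$ be obtained from $G[B]$ by deleting $V(R)$ and the centres of the stars. Thus $J$ is an induced subgraph of $G$, and $V(J)\cap S$ is the set of leaves of $T$. Below, \emph{leaf} always means a leaf of $T$.

\medskip
We first partition $V(J)$ into a set $Z$ and pairwise non-adjacent \emph{parts} such that
\begin{equation}
\label{eq:linked}
\text{any two disjoint sets of $4r^2a$ leaves in one part are joined by $4a$ disjoint paths in that part.}
\end{equation}
Start with one part and $Z=\emptyset$. If a part violates~\eqref{eq:linked}, move a separator of fewer than $4a$ vertices to $Z$, and split the rest into two parts, each with at least $2r^2a$ leaves. There are at most $L/(2r^2a)$ such steps, so $|Z|\leq2L/r^2$ at the end.

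Let $X$ be a minimum hitting set of $G$. By Theorem~\ref{thm:EP}, $|X|\leq2ckt$. Call a part \emph{heavy} if it contains more than $s/4$ vertices of $X$. There are at most $8cr\leq r^2$ heavy parts. Let $K$ be the subgraph induced by the other parts. Lemma~\ref{lem:rest} gives $\pw(K)\leq s/4+\Oh(t\log k)$, so $|Z|+\pw(K)<s$. Apply Lemma~\ref{lem:tree}(ii) to $K$ and $Z\cup(B\setminus V(J))$. It shows that $K$ contains at most $|Z\setminus S|$ leaves. Hence at most $|Z|\leq2L/r^2$ leaves lie outside the heavy parts.

\medskip
Use the heavy parts as colours. Where possible, give a star a colour that contains at least $4r^2$ of its leaves. Where possible, give a port a colour shared by at least $b/(2r^2)$ of its stars. An uncoloured star has more than half of its leaves outside the heavy parts, and an uncoloured port has more than half of its stars uncoloured. So the proportion of uncoloured ports is at most $8/r^2$.

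Pair up the segments whose ports are both coloured, so that in each pair the first ports have the same colour and the last ports have the same colour. At most $r^4$ such segments are left over. So there are at least $k+k/(3r)$ pairs. Each pair gives two \emph{demands}: its two first ports, and its two last ports. A \emph{connection} for a demand is a path in $H-V(R)$, on at most $6g\ell$ vertices, from the centre of a star at one port to the centre of a star at the other. Disjoint connections for the two demands of a pair give a cycle through the middle $\frac t2$ vertices of both segments, and this cycle is long.

Take a maximal family of disjoint connections for distinct demands, and let $U$ be the set of their vertices. Then $|U|\leq6g\ell\sigma\leq a$. It suffices to show that only $\Oh(k/r^2)$ demands have no connection in the family, since then $H$ has $k$ disjoint long cycles.

\medskip
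Fix a colour. Let $\Gamma$ be the graph whose vertices are the stars of this colour with centre outside $U$. Two stars are adjacent in $\Gamma$ if $J-U$ has a path on at most $\ell$ vertices from a leaf of one to a leaf of the other. With $x:=8r^2a$, we claim that
\begin{equation}
\label{eq:edge}
\text{any two disjoint sets of $x$ vertices of $\Gamma$ are joined by an edge.}
\end{equation}
Suppose that two sets are not. Walk along $R$ until half of one set has been met. This splits $R$ into paths $R_1$ and $R_2$, with $4r^2a$ stars of one set attached to $R_1$, and at least $4r^2a$ stars of the other set attached to $R_2$. Within the part that is our colour, choose $4r^2$ leaves from each of $a$ of the former stars, and one leaf from each of $4r^2a$ of the latter. By~\eqref{eq:linked}, these two sets of leaves are joined by $3a$ disjoint paths in $J-U$. Each path has more than $\ell$ vertices. At least $2a/(4r^2)$ of the $a$ stars at $R_1$ contain ends of two or more paths. For each such star, join two of its paths through its centre, and extend their other ends to $R_2$ through the centres of the stars there. This gives disjoint ears of $R_2$ in $H$, to which Lemma~\ref{lem:ears} applies with $d=\ceil{t/\ell}\in\Oh(r^{14}g)$. We obtain $a/r^2\in\Oh(r^{70}g^5k\log k)$. Hence $t\in\Oh(r^{85}g^6)\subseteq\Oh(t^{0.85}\log^6t)$, which is false when $k$, and so $t$, is large. This proves~\eqref{eq:edge}.

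A standard expansion argument now shows that all but at most $5x$ vertices of $\Gamma$ are pairwise at distance at most $2g+1$. We may assume that $|V(\Gamma)|\geq5x$. Let $\Sigma$ be a largest set of at most $2x$ vertices with at most $|\Sigma|$ neighbours outside $\Sigma$. By~\eqref{eq:edge}, $|\Sigma|<x$. By the choice of $\Sigma$, every non-empty set of at most $x$ vertices in $\Gamma-\Sigma$ has more outside neighbours there than elements. So every ball of radius $g\geq\log x$ in $\Gamma-\Sigma$ has at least $x$ vertices. By~\eqref{eq:edge}, any two such balls meet or are adjacent, as required.

Call a star \emph{bad} if its centre is in $U$, or it is one of the at most $5x$ exceptions for its colour. There are at most $a+5xr^2\leq41r^4a$ bad stars. The centres of two other stars of the same colour are joined in $H-V(R)-U$ by a path on at most $(2g+1)(\ell+1)+1\leq6g\ell$ vertices. By maximality, a demand without a connection therefore has a port with at least $b/(2r^2)$ bad stars. Each port is in at most one demand, so the number of such demands is at most $82r^6a/b\in\Oh(k/r^2)$. This is the desired contradiction, and so $\pw(G)<m+s$.
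\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\delta:=1/20000$. The hypothesis is preserved when $t$ is replaced by $2\ceil{t/2}$, so assume that $t$ is even. If $k=1$, then $\pw(G)\leq t-2$ by Theorem~\ref{thm:td}. For $k\geq2$, let $X$ be a minimum hitting set. Lemma~\ref{lem:rest} gives $\pw(G)\leq|X|+\Oh(t\log k)$. If $k$ is below any fixed constant, this is $\Oh(t)$ by Theorem~\ref{thm:EP}. If $k$ is large and $t\leq k^{1/200}$, it is at most $kt+k^{0.95}+\Oh(t\log k)$ by Lemma~\ref{lem:small}. Lemma~\ref{lem:large} covers the remaining case.
\end{proof}

\section{The Exact Bound}
\label{sec:exact}

Let $C_{t,k}$ be the disjoint union of $k$ cycles of length $t$. Theorem~\ref{thm:main} concerns $(k+1)$-connected graphs with no $C_{t,k}$ minor, and its leading term is essentially $|V(C_{t,k})|$. For a forest $F$ on at least two vertices, the maximum pathwidth of an $F$-minor-free graph is exactly $|V(F)|-2$~\cite{BRST}. We expect the same formula to hold here.

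\begin{conjecture}
\label{conj}
Every $(k+1)$-connected graph with no $C_{t,k}$ minor has pathwidth at most $kt-2$.
\end{conjecture}

The case $k=1$ follows from Theorem~\ref{thm:td}. We have not proved Conjecture~\ref{conj} in general, and Theorem~\ref{thm:main} leaves even the leading constant open in two situations. For fixed $k\geq2$ and $t\to\infty$, it gives $\Oh(t)$ but not $(k+o(1))t$. For fixed odd $t$ and $k\to\infty$, it exceeds the lower bound by a factor of about $(t+1)/t$. Odd lengths need a further idea, since Theorem~\ref{thm:BS} has no analogue for odd cycles.

\end{document}
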